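\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\def\ot{\otimes}\def\we{\wedge}\def\ra{\rightarrow}
\def\cO{\mathcal{O}}\def\cE{\mathcal{E}}\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}\def\cQ{\mathcal{Q}}\def\cN{\mathcal{N}}
\def\cD{\mathcal{D}}\def\cC{\mathcal{C}}
\def\PP{\mathbb P}\def\ZZ{\mathbb Z}\def\CC{\mathbb C}
\def\a{\alpha}\def\om{\omega}\def\la{\lambda}
\def\hf{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{On the derived category of the Cayley plane over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a collection of $27$ homogeneous vector bundles on the Cayley plane which is full and
strongly exceptional over $\ZZ$, hence in every characteristic. The collections of Manivel and of
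Faenzi and Manivel are not strongly exceptional in characteristics two and five. We also obtain a full
strongly exceptional collection over $\ZZ$ on the hyperplane section $F_4/P_4$.
\end{abstract}

\maketitle

\section{The Cayley plane}

Let $G$ be the split simply connected group scheme of type $E_6$ over $\ZZ$. We number the simple roots
as in \cite{man}: the Dynkin diagram is the chain $\a_1,\a_2,\a_3,\a_5,\a_6$, with $\a_4$ attached to $\a_3$.
The {\it Cayley plane} is the quotient $X=G/P$ by the maximal parabolic subgroup associated with $\a_1$.
It is smooth and projective of dimension $16$ over $\ZZ$, it has $27$ Schubert cells, and its canonical
bundle is $\cO(-12)$. A Levi factor $L$ of $P$ has derived group $\mathrm{Spin}_{10}$.

Over $\CC$, Manivel \cite{man} found a strongly exceptional collection of $27$ irreducible homogeneous
bundles on $X$, which he expected to be full. Faenzi and Manivel \cite{fm} proved fullness for a modified
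collection. Belmans, Kuznetsov and Smirnov \cite{bks} deduced a full exceptional collection on the
hyperplane section $F_4/P_4$. These works use Bott's theorem and complete reducibility, and they are
confined to characteristic zero.

Over $\ZZ$, Samokhin and van der Kallen \cite{sk} constructed full exceptional collections on all flag
schemes. Their objects are complexes, and their theorem gives neither vector bundles nor a strongly
exceptional collection. The latter property is sensitive to the characteristic. On Grassmannians,
Kapranov's collection \cite{kap} stays exceptional over $\ZZ$ but loses this property at small primes
\cite{blv,ef}. On the Cayley plane, the collections of \cite{man} and \cite{fm} lose it at the primes $2$ and
$5$ (Proposition \ref{bad}).

We will show that another collection has all the desired properties over any ring. Our main result,
Theorem \ref{main}, states that for two homogeneous bundles $\cN$ and $\cQ$, of ranks $162$ and $17$,
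\begin{equation}\label{coll}
\begin{gathered}
\cN,\cO,\cQ,\quad \cN(1),\cO(1),\cQ(1),\quad \cN(2),\cO(2),\cQ(2),\\
\cO(3),\cQ(3),\quad \cO(4),\cQ(4),\quad\ldots,\quad \cO(11),\cQ(11)
\end{gathered}
\end{equation}
is a full strongly exceptional collection over $\ZZ$. Theorem \ref{f4} gives the corresponding statement
for $F_4/P_4$.

Unless otherwise stated, we work over an algebraically closed field $k$ of arbitrary characteristic.

\section{Homogeneous bundles on the Cayley plane}

\subsection{Weights and bundles}
We follow the conventions of \cite{jan}. Homogeneous bundles on $X$ correspond to $P$-modules, so we can
speak of their weights and composition factors. A weight $\la=\sum a_i\om_i$ is $L$-dominant when
$a_2,\ldots,a_6\ge 0$. It then defines the bundle $\cE_\la$ associated with the induced (or dual Weyl)
$L$-module of highest weight $\la$, and the irreducible subbundle $\cL_\la\subset\cE_\la$. The cohomology of
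$\cE_\la$ is the cohomology $H^*(\la)$ of the line bundle of weight $\la$ on $G/B$.

We compare weights by the dominance order of $L$. The other composition factors of $\cE_\la$ have
highest weights below $\la$. Hence a homogeneous bundle belongs to the triangulated category generated
by the $\cE_\kappa$, for $\kappa$ an $L$-dominant weight lying below one of its weights. We also use the
theorem of Donkin and Mathieu \cite[II.4.21]{jan}: the product $\cE_\la\ot\cE_{\la'}$ has a {\it good
filtration}, that is, a filtration by bundles $\cE_\kappa$. The multiplicities are those of characteristic
zero, and $\cE_{\la+\la'}$ can be taken as the top quotient.

We write $\la=(\mu;s)$, where $\mu=(\mu_1,\ldots,\mu_5)$ is a weight of $\mathrm{Spin}_{10}$, with final zeros
omitted, and $s$ is the {\it slope}. With $\sigma=(\hf,\hf,\hf,\hf,\hf)$ and
$\bar\sigma=(\hf,\hf,\hf,\hf,-\hf)$, we have
$$\om_1=(0;1),\quad \om_2=(\bar\sigma;\tfrac54),\quad \om_3=(1,1,1;\tfrac32),$$
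$$\om_4=(\sigma;\tfrac34),\quad \om_5=(1,1;1),\quad \om_6=(1;\hf).$$
Thus $a_1=s-\hf(\mu_1+\mu_2+\mu_3+\mu_4-\mu_5)$ and $a_2=\mu_4-\mu_5$. The root lattice is defined by
$4s\in 3\ZZ$.

\medskip\noindent{\it Example 1}. The tangent bundle $T=\cE_{\om_4}$, the cotangent bundle
$\Omega=\cE_{\om_2-2\om_1}$ and the rank ten bundle $\cS=\cE_{\om_6}$ come from minuscule $L$-modules, so they
are irreducible. We have $\cS^\vee=\cS(-1)$. The $G$-module $V=H^0(\cS)$ is minuscule of dimension $27$, and
$V^\vee=H^0(\cO(1))$. We define $\cQ$ by the exact sequence
\begin{equation}\label{Q}
0\ra\cS^\vee\ra V^\vee\ot\cO\ra\cQ\ra 0.
\end{equation}
The composition factors of $\cQ$ are $\Omega(1)$ and $\cO(1)$, and those of $\cQ^\vee$ are $\cO(-1)$ and $T(-1)$.
For each $r$, the dual of \eqref{Q} gives an exact Koszul complex
\begin{equation}\label{kos}
0\ra\we^r\cQ^\vee\ra\we^rV\ot\cO\ra\we^{r-1}V\ot\cS\ra\cdots\ra\Sym^r\cS\ra 0.
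\end{equation}

\medskip\noindent{\it Example 2}. Let $\cS_j=\cE_{j\om_6}$. The fiber of $\cS_j$ at $x$ is $H^0(Z_x,\cO(j))$, where
$Z_x\subset\PP(\cS_x^\vee)$ is the invariant quadric. So there is an exact sequence
\begin{equation}\label{sym}
0\ra\cO(1)\ra\Sym^2\cS\ra\cS_2\ra 0.
\end{equation}
The dual of $\cS_2$ need not have a good filtration, but it is easily described. We say that an object of
$D^b(X)$ is {\it built from} some others if it is obtained from them by successive extensions, with no
further shifts.

\begin{lemm}\label{dual}
The bundle $\cS_2^\vee$ is built from $\cS^\vee\ot\cS^\vee$, $\cE_{\om_5-2\om_1}[-1]$, $\cO(-1)[-1]$ and $\cO(-1)[-2]$.
\end{lemm}

\proof The kernel of $\cS\ot\cS\ra\cS_2$ is filtered by $\cO(1)$ and $\cE_{\om_5}$. So $\cS_2^\vee$ is built from
$\cS^\vee\ot\cS^\vee$, $\cO(-1)[-1]$ and $\cE_{\om_5}^\vee[-1]$. The last bundle comes from the Weyl module of highest
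weight $\om_5-2\om_1$. The only dominant weight strictly below $(1,1)$ is $0$. Hence the kernel and the
cokernel of the canonical map $\cE_{\om_5}^\vee\ra\cE_{\om_5-2\om_1}$ are filtered by copies of $\cO(-1)$. \qed

\subsection{Substitutes for Bott's theorem}
Let $\rho$ be the sum of the fundamental weights, and put
$$c(\la)=|\la+\rho|^2-|\rho|^2=\gamma(\mu)+\tfrac43s(s+12),\qquad
\gamma(\mu)=\sum_{i=1}^5\mu_i(\mu_i+10-2i).$$
If $\mu$ is dominant, then $\gamma(\nu)\le\gamma(\mu)$ for every weight $\nu$ of a module with highest weight $\mu$.

\begin{lemm}\label{van}
Let $\la=\sum a_i\om_i$ be $L$-dominant.
\begin{enumerate}
\item If $a_1\ge -d$ with $d\in\{1,2,3\}$, then $H^q(\cE_\la)=0$ for $q\ge d$.
\item The bundle $\cE_\la$ is acyclic if $a_1=-1$, or if $a_1=-2$ and $a_2=0$, or if $-4\le a_1\le -1$ and
$a_2=a_3=a_4=0$.
\item A homogeneous bundle is acyclic if each of its weights $\kappa=(\nu;s)$ satisfies either $c(\kappa)<0$, or
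$c(\kappa)<52/3$ and $4s\notin 3\ZZ$.
\end{enumerate}
\end{lemm}

\proof (1) By Kempf's theorem and \cite[II.5.4]{jan}, a weight whose coefficients are all at least $-1$ has
no higher cohomology. Moreover, if the coefficient of $\om_i$ in $\kappa$ is $-2$ or $-3$, then
$H^q(\kappa)=H^{q-1}(s_i\cdot\kappa)$ in every characteristic. Now for $a_1\in\{-2,-3\}$, the coefficients of
$s_1\cdot\la$ are at least $-1$, unless $a_1=-3$ and $a_2=0$. In that case this holds for $s_2s_1\cdot\la$.

(2) Project $G/B$ to the quotient of $G$ by the parabolic subgroup whose Levi factor has nodes $\{1\}$,
$\{1,2\}$ or $\{1,2,3,4\}$. On the fibers, our line bundle is the pull-back of $\cO(a_1)$ from $\PP^1$, $\PP^2$ or
$\PP^4$ respectively, so it is acyclic.

(3) The pull-back of the bundle to $G/B$ is filtered by the line bundles attached to its weights. Let
$\tau$ be the highest weight of a composition factor of $H^q(\kappa)$, and choose $w$ with $w(\kappa+\rho)$
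dominant. By the strong linkage principle \cite[II.6.13]{jan}, or Bott's theorem in characteristic zero,
$w\cdot\kappa-\tau$ is a sum of positive roots. So $c(\tau)\le c(\kappa)$, and $\tau-\kappa$ lies in the root lattice. But
$c(\tau)\ge 0$, and $c(\tau)\ge c(\om_1)=c(\om_6)=52/3$ if $\tau$ is not in the root lattice. \qed

\medskip
For $\mu=(1),(2),(3)$ we have $\gamma(\mu)=9,20,33$. So by (3), a homogeneous bundle whose weights lie below
$(\mu;s)$ is acyclic in the following ranges:
\begin{equation}\label{ranges}
\begin{array}{ll}
\mu=(1): & -\tfrac{23}2\le s\le-\tfrac12,\\[2pt]
\mu=(2): & -11\le s\le -1,\\[2pt]
\mu=(3): & -\tfrac{19}2\le s\le-\tfrac52.
\end{array}
\end{equation}
Indeed, at the ends of these ranges $c$ equals $\frac43,\frac{16}3,\frac43$ and $4s\notin3\ZZ$, while $c<0$ in between.

\begin{lemm}\label{coh}
\begin{enumerate}
\item The bundles $\cO(-m)$, $\cS(-m)$ and $\cS_2(-m)$ are acyclic for $1\le m\le 11$, and so is $\cS(-12)$.
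\item $\cS\ot\cS(-m)$ is acyclic for $2\le m\le 12$, and $\RHom(\cS,\cS)=k$.
\item $\cS\ot\cS_2(-m)$ is acyclic for $2\le m\le 11$, and $\RHom(\cS,\cS_2)=V$.
\item $\cQ^\vee\ot\cS_j$ is acyclic for $j\ge 0$.
\item $\cS_2^\vee$, $\cS_2^\vee\ot\cS$ and $\cS_2^\vee\ot\cS_2^\vee$ are acyclic, and $\RHom(\cS_2,\cS_2)=k$.
\end{enumerate}
\end{lemm}

\proof The bundle $\cS_2(-1)$ has $a_1=-1$, and the rest of (1) follows from \eqref{ranges}. So does the first
part of (2). The good filtration of $\cS\ot\cS(-1)$ has factors $\cS_2(-1)$, $\cE_{\om_5-\om_1}$ and $\cO$, and the
first two are acyclic. This proves (2).

The factors of $\cS\ot\cS_2(-m)$ are $\cS_3(-m)$, $\cE_{\om_5+\om_6}(-m)$ and $\cS(1-m)$. For $1\le m\le 4$, the first
two are acyclic by Lemma \ref{van}(2). For $5\le m\le 11$ we apply \eqref{ranges}. This proves (3).

For (4), the factors are $\cS_j(-1)$, $\cE_{\om_4+j\om_6}(-1)$ and, if $j>0$, $\cE_{\om_2+(j-1)\om_6}(-1)$. They all have
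$a_1=-1$.

We turn to (5). The bundle $\cS_2^\vee$ is covered by \eqref{ranges}. The $L$-dominant weights of $\cS_2^\vee\ot\cS$ have
slope $-\hf$, and $\mu$ is $(3)$, $(2,1)$, $(1,1,1)$ or $(1)$. Lemma \ref{van}(2) applies to each of them. Those of
$\cS_2^\vee\ot\cS_2^\vee$ have slope $-2$. Either $\mu=(4)$, and Lemma \ref{van}(2) applies, or $\mu\le(3,1)$, and then
$c\le 40-\frac{80}3=\frac{40}3$, so that Lemma \ref{van}(3) applies.

Finally we tensor Lemma \ref{dual} with $\cS_2$. The bundle $\cS_2(-1)$ is acyclic. The good filtrations of
$\cS^\vee\ot\cS^\vee\ot\cS_2$ and $\cE_{\om_5-2\om_1}\ot\cS_2$ involve weights of slope zero, with $\mu$ among
$$(4),\quad(3,1),\quad(2,2),\quad(2,1,1),\quad(2),\quad(1,1),\quad 0.$$
The first six give acyclic bundles, by Lemma \ref{van}(2). The weight $0$ occurs once in the first product
and does not occur in the second. \qed

\medskip
Here is why $\cS_2$ cannot be used at small primes.

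\begin{prop}\label{bad}
In characteristics two and five, $\Ext^1(\cS_2,\cO(1))\ne 0$.
\end{prop}

\proof By Lemma \ref{coh}(2), $\Hom(\cS\ot\cS,\cO(1))$ is spanned by the invariant symmetric form $b$. In a
hyperbolic basis, the subbundle $\cO(1)$ in \eqref{sym} is spanned by $\sum_{i=1}^5e_if_i$, on which $b$ takes the
value $5$. So \eqref{sym} does not split in characteristic five.

In characteristic two, $b$ is alternating and defines a nonzero map $\we^2\cS\ra\cO(1)$. This map does not
extend along $\we^2\cS\hookrightarrow\cS\ot\cS$, since $b$ vanishes on the tensors $u\ot v-v\ot u$. Hence
$\Ext^1(\Sym^2\cS,\cO(1))\ne0$, and we conclude by \eqref{sym}, since $H^1(\cO)=0$. \qed

\medskip
Dually, $\Ext^1(\cO(-1),\cS_2^\vee)\neq 0$. The collections of \cite{man} and \cite{fm} both contain a bundle of
highest weight $(2;s)$ together with $\cO(s)$. So they are not strongly exceptional in these characteristics,
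whether one defines them by induced modules or by Weyl modules.

\subsection{A bundle of syzygies}
The quadric $Z_x$ lies in the dual Cayley plane $X'=G/P_6\subset\PP(V^\vee)$, as a translate of a Schubert
variety. By theorems of Ramanan and Ramanathan \cite[\S3.5]{bk}, $X'$ is projectively normal, its ideal is
generated by quadrics, and $Z_x=X'\cap\PP(\cS_x^\vee)$. In particular, the multiplication map
$$V\ot V\ra H^0(X',\cO(2))=H^0(X,\cS_2)$$
is onto. Let $A$ be its kernel. It is an extension $0\ra\we^2V\ra A\ra I\ra 0$, where $I$ is the space of
quadrics containing $X'$, of dimension $378-351=27$.

\medskip\noindent{\it Definition}. Let $\cN$ be the kernel of the natural map $A\ot\cO\ra V\ot\cS$.

\begin{lemm}\label{N}
There is an exact sequence
\begin{equation}\label{res}
0\ra\cN\ra A\ot\cO\ra V\ot\cS\ra\cS_2\ra 0.
\end{equation}
Moreover $\cN$ has a filtration with quotients $T(-2)$, $(\we^2T)(-2)$, $\cS(-1)$ and $\Omega(1)$.
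\end{lemm}

\proof Let $M_0\subset M$ be the kernels of the surjections from $V\ot\cS$ to $\Sym^2\cS$ and to $\cS_2$, so that
$M/M_0=\cO(1)$. By \eqref{kos}, $\we^2V\ot\cO$ maps onto $M_0$ with kernel $\we^2\cQ^\vee$. The map
$I\ot\cO\ra M/M_0$ is the restriction of quadrics to $\PP(\cS_x^\vee)$. It is nonzero, because $I$ cuts out $Z_x$ in
this space. Since $V^\vee$ is irreducible, it is the evaluation map $V^\vee\ot\cO\ra\cO(1)$, whose kernel $J$ is
filtered by $\cS(-1)$ and $\Omega(1)$. By the snake lemma $A\ot\cO\ra M$ is onto, and we get
$0\ra\we^2\cQ^\vee\ra\cN\ra J\ra 0$. \qed

\medskip
The spaces $V$ and $A$ are defined over $\ZZ$ and commute with base change, by Kempf's theorem and the
surjectivity of the multiplication map. The sequences \eqref{Q} and \eqref{res} are exact over every field.
So they define vector bundles $\cQ$ and $\cN$ over $\ZZ$, compatibly with base change.

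\medskip\noindent{\it Remark}. The construction is modelled on Kapranov's use of Koszul complexes on quadrics
\cite{kap}. Over $\CC$, the bundle $\cN^\vee$ is the middle syzygy of the six-term sequence of \cite[Section 1]{fm}.

\section{Exceptional sequences}

\subsection{Exceptional bundles}
A sequence $F_1,\ldots,F_n$ is {\it exceptional} if $\RHom(F_i,F_i)=k$ and $\RHom(F_i,F_j)=0$ for $i>j$. It is
{\it strongly exceptional} if moreover $\Ext^q(F_i,F_j)=0$ for all $i,j$ and $q\ne0$. It is {\it full} if it
generates $D^b(X)$. By Lemma \ref{coh}(1) and (2), the sequence
\begin{equation}\label{rect}
\cS(-1),\ \cO,\ \cS,\ \cO(1),\ \ldots,\ \cS(10),\ \cO(11)
\end{equation}
is exceptional. By \eqref{Q}, the pair $(\cO(j),\cQ(j))$ is the mutation of the pair $(\cS(j-1),\cO(j))$.

\begin{lemm}\label{orth}
The bundles $\cN(-m)$ and $\cS\ot\cN(-m)$ are acyclic for $0\le m\le 11$.
\end{lemm}

\proof We use \eqref{res} and Lemma \ref{coh}. The cohomology of $\cN$ is computed by the complex
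$A\ra V\ot V\ra H^0(\cS_2)$, which is exact. The bundle $\cQ^\vee\ot\cN$ is acyclic by Lemma \ref{coh}(4), hence so
is $\cS\ot\cN$ by the dual of \eqref{Q}. The cohomology of $\cS\ot\cN(-1)$ is computed by the map
$V\ot\Hom(\cS,\cS)\ra\Hom(\cS,\cS_2)=V$. This map is nonzero and equivariant, so it is bijective. In all the
other cases, the three terms of the resolution are acyclic. \qed

\begin{lemm}\label{NN}
We have $\RHom(\cN,\cN)=k$, and $\RHom(\cN(m),\cN)=0$ for $m=1,2$.
\end{lemm}

\proof Let $0\le m\le 2$. Applying \eqref{res} to the first argument and using Lemma \ref{orth}, we get
$$\RHom(\cN(m),\cN)=\RHom(\cS_2(m),\cN)[2].$$
For $m=0$ we apply \eqref{res} to the second argument, and conclude by Lemma \ref{coh}(5).

For $m=1,2$, Lemma \ref{N} shows that the weights of $\cS_2^\vee\ot\cN(-m)$ lie below one of
$$(\sigma+(2);-m-\tfrac94),\qquad(3,1,1;-m-\tfrac32),\qquad(\bar\sigma+(2);-m-\tfrac34).$$
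The values of $\gamma$ are $\frac{133}4$, $45$ and $\frac{133}4$. For $m=1$ the values of $c$ are $-\frac{14}3$, $\frac{40}3$ and
$\frac{28}3$, and for $m=2$ they are smaller. Since $4s\equiv-m$ modulo $3$, Lemma \ref{van}(3) applies. \qed

\begin{prop}\label{exc}
The sequence \eqref{coll} is exceptional.
\end{prop}

\proof By Lemma \ref{orth}, $\RHom(F(j),\cN(i))=0$ for $F\in\{\cO,\cS(-1)\}$ and $i\le j\le i+11$. So the same holds
for $F=\cQ$. By Serre duality, $\RHom(\cN(i),F(j))=0$ for $i-12\le j<i$. The remaining conditions follow from
\eqref{rect} and Lemma \ref{NN}. \qed

\subsection{A strongly exceptional sequence}
Over $\CC$, Faenzi and Manivel proved that $\cN^\vee\simeq\cN(1)$. The following weaker statement holds in any
characteristic and will be enough.

\begin{lemm}\label{self}
The bundle $\cN(1)$ is built from $\cN^\vee$, $\cS$ and $\cS[1]$.
\end{lemm}

\proof The sequence $\cO(-1),\cO,\cS,\cO(1),\cO(2)$ is exceptional. So there is a semiorthogonal decomposition
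$$D^b(X)=\langle\cO(-1),\cO,\cC,\cS,\cO(1),\cO(2)\rangle,$$
where $\cC$ consists of the objects $F$ with no morphisms of any degree to $\cO(-1)$ or $\cO$, and none from
$\cS$, $\cO(1)$ or $\cO(2)$. Let $\pi$ be the projection to $\cC$.

By Lemma \ref{orth} and Serre duality, $\cN(1)$ belongs to $\cC$. For the same reasons $\cN^\vee$ satisfies the four
conditions involving line bundles. Hence $\pi(\cN^\vee)$ is the cone of the evaluation map
$C\ot\cS\ra\cN^\vee$, where $C=\RHom(\cS,\cN^\vee)$.

The functor $\pi$ kills $\cS$. It also kills $T(-1)$ and $\Omega(2)$, because of the filtrations of $V\ot\cO$ and
$V^\vee\ot\cO(1)$. By Lemma \ref{N}, $\cN(1)$ and $\cN^\vee$ are filtered by these three bundles together with
$(\we^2T)(-1)$ and $(\we^2\Omega)(2)$ respectively. The last two both have highest weight $\om_3-\om_1=(1,1,1;\hf)$, with
multiplicity one. The only $L$-dominant weight strictly below it is $\om_6$. Therefore
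$$\cN(1)\simeq\pi(\cL_{\om_3-\om_1})\simeq\pi(\cN^\vee).$$
We obtain a triangle $C\ot\cS\ra\cN^\vee\ra\cN(1)$. Its last two terms are sheaves, so $C$ is concentrated in
degrees $0$ and $1$. \qed

\begin{prop}\label{strong}
Let $E$ be one of $\cN,\cO,\cQ$. Let $F$ be $\cO(m)$ or $\cQ(m)$ with $m\ge0$, or $\cN(m)$ with $m\ge1$. Then
$\Ext^q(E,F)=0$ for $q>0$. In particular \eqref{coll} is strongly exceptional.
\end{prop}

\proof Say that an object has {\it type} $(e,d)$ if it is built from objects $\cE_\la[p]$ with
$$p\ge 0\qquad\text{and}\qquad a_1(\la)\ge-\min(d,p+e).$$
An object of type $(e,d)$ also has type $(e',d')$ when $e'\ge e$ and $d'\ge d$. Twisting by $\cO(1)$ lowers both
entries by one. Subtracting a simple root of $L$ from a weight does not decrease $a_1$, so by the theorem on
good filtrations, types add under tensor product. By Lemma \ref{van}(1), an object of type $(1,3)$ has no
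cohomology in positive degrees.

The bundles $\cO$ and $\cS$ have type $(0,0)$, and $\cQ^\vee$ has type $(1,1)$. The objects $\cS^\vee[1]$ and $\cQ$ have type
$(0,1)$. By Lemma \ref{dual}, $\cS_2^\vee[2]$ has type $(1,2)$. By the dual of \eqref{res}, $\cN^\vee$ is built from the
$\cS_a^\vee[a]$ for $a=0,1,2$. So $\cN^\vee$ has type $(1,2)$, and by Lemma \ref{self} so has $\cN(1)$.

Thus $E^\vee$ has type $(1,2)$, and $F$ has type $(0,1)$ unless $F=\cN(1)$. This leaves only the case $F=\cN(1)$,
where by Lemma \ref{self} it suffices to treat $E^\vee\ot\cN^\vee$. For $E=\cO$ this has type $(1,2)$.

For $E=\cQ$, it is built from the $\cQ^\vee\ot\cS_a^\vee[a]$. These have type $(1,2)$ for $a\le 1$. For $a=2$ we get an
acyclic object, since $\cS_2^\vee$ and $\cS_2^\vee\ot\cS$ are acyclic.

For $E=\cN$, it is built from the $\cS_a^\vee\ot\cS_b^\vee[a+b]$. These have type $(1,3)$ unless $a=b=2$, and
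$\cS_2^\vee\ot\cS_2^\vee$ is acyclic by Lemma \ref{coh}(5). \qed

\subsection{A full exceptional sequence}
We first give a criterion for fullness. It is a variant of the generation by Steinberg weights
\cite{st,an,sk}, with a shifted origin. For a weight $\la$, put
$$x(\la)=\la+\rho-\tfrac{23}2\om_1.$$
If $\la$ is $L$-dominant then $x(\la)$ is regular: it pairs with the roots of $L$ to nonzero integers, and with
the other roots to elements of $\hf+\ZZ$. We call $\la$ {\it reduced} if it is $L$-dominant and the dominant
conjugate of $x(\la)$ has all its coefficients in $\{\hf,1\}$. The $L$-dominant cone is a union of $27$ Weyl
chambers, and each of them contains $x(\la)$ for exactly one reduced $\la$.

\begin{lemm}\label{crit}
Let $\cD\subset D^b(X)$ be a thick subcategory. Suppose that for each reduced $\la$, it contains a homogeneous
bundle which has the weight $\la$ with multiplicity one, and whose other weights lie below $\la$. Then
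$\cD=D^b(X)$.
\end{lemm}

\proof We show by induction on $|x(\la)|$ that $\cL_\la\in\cD$ for every $L$-dominant $\la$. This suffices, since the
line bundles $\cO(j)$ generate. If $\la$ is reduced, the other composition factors of the given bundle have
smaller $|x|$, and we are done.

Otherwise, let $w\,x(\la)$ be the dominant conjugate of $x(\la)$. Its coefficient on some $\om_i$ is greater than
$1$. Put $\nu=w^{-1}\om_i$ and $\la'=\la-\nu$. Then $x(\la')$ lies in the same open chamber as $x(\la)$, and is
shorter. So $\la'$ is $L$-dominant and $\cL_{\la'}\in\cD$. Hence $U\ot\cL_{\la'}\in\cD$, where $U$ is the irreducible
$G$-module of highest weight $\om_i$.

Let $\kappa$ be a weight of $\cL_{\la'}$, and $\nu'$ a weight of $U$. Then $x(\kappa)$ lies in the convex hull of the orbit
of $x(\la')$ under the Weyl group of $L$, and it is shorter than $x(\la')$ unless $\kappa=\la'$. Moreover
$|\nu'|\le|\nu|$ and $(x(\kappa),\nu')\le(x(\la'),\nu)$. For $\kappa=\la'$ the last inequality is strict unless $\nu'=\nu$, since
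$x(\la')$ is regular. Therefore $|x(\kappa+\nu')|<|x(\la)|$ unless $(\kappa,\nu')=(\la',\nu)$. So $\cL_\la$ occurs exactly once in
$U\ot\cL_{\la'}$, and the other composition factors belong to $\cD$ by induction. \qed

\begin{lemm}\label{list}
The reduced weights are the highest weights of the following bundles:
\begin{gather*}
\cO,\ldots,\cO(11),\qquad\cS(4),\ \cS(5),\ \cS(6),\qquad\cS_2(4),\ \cS_2(5),\\
T(6),\ T(7),\qquad\Omega(4),\ \Omega(5),\qquad\cE_{\om_5}(2),\ \cE_{\om_5}(7),\\
(\we^2T)(4),\qquad T\ot T(6),\qquad\Omega\ot\Omega(5),\qquad(\Sym^3\cS)(4).
\end{gather*}
\end{lemm}

\proof These are $27$ distinct weights, so it is enough to check that they are reduced. Changing the sign of
$\mu_5$ and replacing $s$ by $11-s$ preserves the list, and transforms $x(\la)$ into a conjugate of $-x(\la)$. So we
may suppose that $s\ge\frac{11}2$. We find the dominant conjugate of $x(\la)$ by reflecting in the nodes that carry
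a negative coefficient. The table gives the nodes where the final coefficient is $\hf$. All the other
coefficients are $1$.
$$\begin{array}{ll|ll|ll}
\cO(11)&1&\cO(6)&2,3,5,6&(\we^2T)(4)&2,5\\
\cO(10)&1,2&\cS(6)&2,3,6&\cE_{\om_5}(7)&4,5\\
\cO(9)&2,3&\cS(5)&1,2,5,6&T(7)&4,5,6\\
\cO(8)&3,4,5&\cS_2(5)&1,2,6&T(6)&3,4,6\\
\cO(7)&3,4,5,6&(\Sym^3\cS)(4)&1,6&T\ot T(6)&4,6
\end{array}$$
This proves the lemma. \qed

\medskip
The relations in the next two lemmas are adapted from \cite[Section 1]{fm}, with composition series in place
of direct sums. Let $\cD_i$ be the triangulated category generated by $\cO(i),\cO(i+1),\cO(i+2)$ and
$\cS(i-1),\ldots,\cS(i+2)$.

\begin{lemm}\label{per}
The category $\cD_i$ contains $T(i+1)$, $\Omega(i+1)$ and $\cL_{(1,1;i+1)}$. In the quotient $D^b(X)/\cD_i$ we have
$$\cN(i)[2]\simeq\cL_{(2;i+1)}\simeq\cN(i+3)[-2].$$
\end{lemm}

\proof The filtrations of $V\ot\cO(i+2)$ and $V^\vee\ot\cO(i)$ give the first two bundles. The composition factors of
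$\mathrm{Lie}(G)\ot\cO(i+1)$ are these two, $\cL_{(1,1;i+1)}$ with multiplicity one, and copies of $\cO(i+1)$. This gives
the third.

Modulo $\cD_i$ we have $\cN(i)[2]\simeq\cS_2(i)$ by \eqref{res}. By Lemma \ref{self} and the dual of \eqref{res}, we also
have $\cN(i+3)\simeq\cN^\vee(i+2)\simeq\cS_2^\vee(i+2)[2]$. Both $\cS_2(i)$ and $\cS_2^\vee(i+2)$ contain $\cL_{(2;i+1)}$ once, and their
other composition factors are in $\cD_i$. \qed

\begin{lemm}\label{gen}
The category $\cD$ generated by \eqref{coll} contains all the bundles of Lemma \ref{list}.
\end{lemm}

\proof The category $\cD$ contains \eqref{rect}, hence $\cD_i$ for $0\le i\le 8$. By Lemma \ref{per} it contains
$T(s)$, $\Omega(s)$, $\cL_{(1,1;s)}$ and $\cL_{(2;s)}$ for $1\le s\le 9$. This accounts for the first two lines of the list.
It also shows that $\cS\ot\cS(j)$ and $(\Sym^2\cS)(j)$ are in $\cD$ for $0\le j\le 8$.

By \eqref{Q} and \eqref{kos}, $\cD$ then contains $\cQ^\vee\ot\cS(j)$, $\cQ^\vee\ot\cQ^\vee(j)$ and $(\we^2\cQ^\vee)(j)$ for $0\le j\le8$, as
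well as $\cQ\ot\cQ(3)$. Removing the pieces of their filtrations already known to be in $\cD$, we obtain
$$T\ot\cS(2),\quad T\ot T(6),\quad(\we^2T)(1),\quad(\we^2T)(4),\quad\Omega\ot\Omega(5)\ \in\cD.$$
Only $(\Sym^3\cS)(4)$ is missing.

The bundle $\Omega$ lies in the category generated by $\cS(-2),\cO(-1),\cO$, and $\cE_{\om_5}(3)$ lies in $\cD_3$. All the
tensor products of these generators are in $\cD$, so $\Omega\ot\cE_{\om_5}(3)\in\cD$. Now consider, in slope $\frac{13}4$, the chain
$$\bar\sigma\ <\ \sigma+(1)\ <\ \bar\sigma+(1,1).$$
It consists of all the dominant weights below its last term. These are the highest weights of $\Omega(4)$,
$T\ot\cS(2)$ and $\Omega\ot\cE_{\om_5}(3)$, each with multiplicity one. Hence the three corresponding irreducible bundles are
in $\cD$.

The weights of $(\we^3T)(1)$ lie below $(\bar\sigma+(1,1);\frac{13}4)$, so this bundle is in $\cD$. So is $(\we^3\cQ^\vee)(4)$, which is
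filtered by $(\we^2T)(1)$ and $(\we^3T)(1)$. Finally, \eqref{kos} with $r=3$ gives $(\Sym^3\cS)(4)\in\cD$. \qed

\medskip
We come to the main result. Over a commutative ring $R$, the definitions are the same with $R$ in place
of $k$, and fullness refers to the category of perfect complexes.

\begin{theo}\label{main}
Over any commutative ring $R$, the $27$ homogeneous vector bundles
\begin{gather*}
\cN,\cO,\cQ,\quad \cN(1),\cO(1),\cQ(1),\quad \cN(2),\cO(2),\cQ(2),\\
\cO(3),\cQ(3),\quad \cO(4),\cQ(4),\quad\ldots,\quad \cO(11),\cQ(11)
\end{gather*}
form a full strongly exceptional collection on the Cayley plane $X_R$. The modules of morphisms between
them are free over $R$.
\end{theo}

\proof Over an algebraically closed field, the collection is strongly exceptional by Propositions \ref{exc}
and \ref{strong}. The category it generates is admissible, hence thick, so it is full by Lemmas \ref{crit},
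\ref{list} and \ref{gen}.

Over $\ZZ$, the $\RHom$ between two members is a perfect complex whose geometric fibers are all concentrated in
degree zero. So it is a free module placed in degree zero, and the collection is strongly exceptional.
Mutate $\cO(j)$ to the left through the whole collection. The result is a perfect complex which vanishes on
every geometric fiber, so it is zero. Hence the collection generates all the $\cO(j)$. These statements are
preserved by base change to $R$, and the $\cO(j)$ generate the perfect complexes on $X_R$. \qed

\medskip\noindent{\it Remark}. Over $\CC$, the original collection of \cite{man} is full as well. It consists of
$\cS_3(3)$, $\cS_3(4)$ and the $25$ bundles
$$\cO,\ldots,\cO(11),\qquad\cS,\ldots,\cS(9),\qquad\cS_2(3),\ \cS_2(4),\ \cS_2(5).$$
Take the Faenzi--Manivel collection in the form \cite[(1.2)]{bks}, twist it by $\cO(3)$, and move its last three
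blocks to the front by Serre duality. We get a full collection made of these $25$ bundles, $\cS(10)$ and
$\cS(11)$. So the left orthogonal of the $25$ bundles is generated by $\cQ(11)$ and $\cS(11)$, which are completely
orthogonal by Lemma \ref{coh}(4). In such a category every exceptional pair is full. This applies to the pair
obtained by mutating $\cS_3(3)$ and $\cS_3(4)$ to the right end.

\subsection{The hyperplane section}
Let $H\subset G$ be the split group of type $F_4$ fixed by the diagram automorphism. Then $H\cap P$ is a maximal
parabolic subgroup of $H$, with Levi factor of type $B_3$. The orbit $Y=H/(H\cap P)=F_4/P_4$ is a smooth
divisor in $X$, with $24$ Schubert cells. Its index is $11$, so by adjunction it is a hyperplane section. The
following statement extends \cite[Theorem 1.1]{bks}, and the proof follows the same plan.

\begin{theo}\label{f4}
Over any commutative ring, the restrictions to $Y$ of the last $24$ bundles of \eqref{coll} form a full
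strongly exceptional collection.
\end{theo}

\proof As in the proof of Theorem \ref{main}, it is enough to work over $k$. For $E$ and $F$ among these $24$
bundles, there is a triangle
$$\RHom(E,F(-1))\ra\RHom(E,F)\ra\RHom(E|_Y,F|_Y),$$
and $F(-1)$ is a member of \eqref{coll}. If the twist of $F$ is at most that of $E$, the first term vanishes.
Otherwise the first two terms are in degree zero, and the map between them is injective. So the restricted
collection is strongly exceptional. Let $\cD_Y$ be the category it generates.

We claim that $\cN(3)|_Y\in\cD_Y$. The $24$ bundles generate a category on $X$ which contains $\cD_i$ for $1\le i\le8$.
By Lemma \ref{per} it contains $\cN(4)$ and $\cN(5)$, then $\cS\ot\cS(4)$ and $(\Sym^2\cS)(5)$, and therefore
$\cQ^\vee\ot\cS(4)$ and $(\we^2\cQ^\vee)(5)$. It also contains $(\we^2\cS)(j)$ for $1\le j\le 8$.

On $Y$, we name the Weyl characters of $\mathrm{Spin}_7$ by their dimensions, with the slope as a subscript. We need
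two chains of dominant weights, each closed under passing to lower ones:
$$\mathbf 1<\mathbf 7<\mathbf{21}<\mathbf{35}\qquad\text{and}\qquad\mathbf 8<\mathbf{48}.$$
Here $\mathbf{35}$ has highest weight $(1,1,1)$. The characters of $\cS|_Y$ and $\cQ^\vee|_Y$ are
$$\mathbf 1_0+\mathbf 8_{1/2}+\mathbf 1_1\qquad\text{and}\qquad\mathbf 1_{-1}+\mathbf 8_{-1/2}+\mathbf 7_0+\mathbf 1_0.$$
We use the decompositions
$$\we^2\mathbf 7=\mathbf{21},\quad\we^2\mathbf 8=\mathbf{21}+\mathbf 7,\quad\mathbf 7\ot\mathbf 8=\mathbf{48}+\mathbf 8,\quad
\mathbf 8\ot\mathbf 8=\mathbf{35}+\mathbf{21}+\mathbf 7+\mathbf 1.$$
The twists of $\cO$, $\cS$, $\cQ^\vee$ and $\we^2\cS$ show in turn that $\cD_Y$ contains the irreducible bundles with highest
weights $\mathbf 1_s$, $\mathbf 8_s$, $\mathbf 7_s$ and $\mathbf{21}_s$, for all admissible slopes $3\le s\le 5$. The only other
composition factor of $(\we^2\cQ^\vee)(5)|_Y$ is that of highest weight $\mathbf{48}_{9/2}$, and it has multiplicity one. So it
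is in $\cD_Y$. In the same way, $\cQ^\vee\ot\cS(4)|_Y$ then gives $\mathbf{35}_4$. We now have all the composition factors of
$\cS_2(3)|_Y$, and the claim follows from \eqref{res}.

We conclude by an argument of Samokhin \cite{sam}, in the form given in \cite[Section 2]{bks}. The group
$K_0(Y)$ is free of rank $24$, so every object of $\cD_Y^\perp$ has class zero. Let $C$ be such an object, and let $\iota$ be the
inclusion of $Y$ in $X$.

Twist \eqref{coll} by $\cO(1)$, and move its last two members to the front by Serre duality. We get a full
collection which begins with $\cO,\cQ$. By the claim, all its other members restrict to objects of $\cD_Y$. So
$\iota_*C\in\langle\cO,\cQ\rangle$, and there is a triangle $U\ot\cQ\ra\iota_*C\ra U'\ot\cO$ with $U$ and $U'$ graded vector spaces.
The cohomology sheaves of $\iota_*C$ are torsion, so the long exact sequence breaks into pieces
$$0\ra U'^{\,t-1}\ot\cO\ra U^t\ot\cQ\ra\iota_*\mathcal H^t(C)\ra0.$$
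Hence each sheaf $\mathcal H^t(C)$ is in $\cD_Y^\perp$ and has class zero. Its Hilbert polynomial vanishes, so it is zero,
and $C=0$. \qed

\medskip
One would like a full strongly exceptional collection of vector bundles over $\ZZ$ on every flag scheme. Lemma
\ref{van} and Lemma \ref{crit} have analogues in other types, but the choice of $\cN$ and Lemma \ref{self} are
specific to the Cayley plane. We do not know the answer for the Freudenthal variety $E_7/P_7$, which is the
next case to consider.

\end{document}
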